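\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\cont}{\mathfrak c}
\newcommand{\sq}{\subseteq}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\bv}[1]{[\![#1]\!]}
\newcommand{\Tup}{\mathrm{Tup}}
\newcommand{\Pos}{\mathrm{Pos}}
\newcommand{\Av}{\mathrm{Av}}
\newcommand{\U}{\mathcal U}
\newcommand{\Z}{\mathcal Z}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\W}{\mathcal W}
\newcommand{\A}{\mathbb A}
\newcommand{\B}{\mathbb B}
\newcommand{\poset}{\mathbb P}
\newcommand{\Q}{\mathbb Q}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\title{A model with a rapid ultrafilter and no Q-point}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct a model of ZFC+``$\cont=\omega_2$'' in which there is a
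rapid P-point, while no ultrafilter on $\omega$ is a Q-point.

Consequently, the existence of a rapid ultrafilter does not imply the
existence of a Q-point. This answers a question from the problem list
of Hart and van Mill.
\end{abstract}

\section{Introduction}

This paper is devoted to the following consistency result.

\begin{theorem}\label{th:main}
Every model of ZFC+CH has a generic extension in which $\cont=\omega_2$,
\begin{description}
\item[($\star$)] there is a rapid P-point, and
\item[($\star\star$)] there is no Q-point.
\end{description}
\end{theorem}

Here all ultrafilters are nonprincipal. Given a partition $\Pi$ of
$\omega$ into finite intervals, call a set {\em $r$-thin\/} for $\Pi$
if it has at most $r$ points in each interval. An ultrafilter on
$\omega$ is a {\em Q-point\/} if it contains a $1$-thin set for every
such $\Pi$. It is {\em rapid\/} if every $f\in\omega^\omega$ is
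dominated by the increasing enumeration of one of its members. It is a
{\em P-point\/} if any countably many of its members have a
pseudo-intersection in it.

Every Q-point is rapid. The converse fails for individual
ultrafilters, since the tensor square of a rapid ultrafilter is rapid
and is not a Q-point. (See~\cite{Mi}.) Q-points exist under CH and,
more generally, whenever $\mathrm{cov}(\mathcal M)=\mathfrak d$.
(See~\cite{Ca}.) The first model of ($\star\star$) was found by
A.~W.~Miller~\cite{Mi}, who proved more.

\begin{theorem}[Miller]\label{th:Miller}
There are no rapid ultrafilters in Laver's model.
\end{theorem}

The same conclusion holds in the Mathias model, in its extensions by
random reals~\cite{JS}, and under near coherence of
filters~\cite{Bl}. In all models of ($\star\star$) known to us the
Q-points are missing because the rapid ultrafilters are. K.~P.~Hart
and J.~van Mill~\cite{HM1,HM2} ask whether there is a model with a
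rapid ultrafilter but without Q-points. (For recent work on how many
Q-points there can be see~\cite{HO}.) Theorem~\ref{th:main} gives a
positive answer, even with a P-point as the rapid ultrafilter.

\begin{corollary}\label{cor:main}
If ZFC is consistent, then it does not prove that the existence of a
rapid ultrafilter, or even of a rapid P-point, implies the existence
of a Q-point.\qed
\end{corollary}

Our starting point is the splitting argument of K.~Ciesielski and
S.~Shelah \cite[Lemmas~4.1 and~5.5]{CS}. They trim a tree until the
values of a name are, at each node, either constant or one-to-one, and
then use the remaining branching to get two conditions which force the
name into disjoint sets. We apply this idea to names for thin sets.
Trimming is replaced by limits along ultrafilters: at each node a point
of a thin set is either already fixed, or escapes to infinity with the
next step. This lets us amalgamate two copies of a forcing so that the
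two copies of a given thin set become almost disjoint, while the
members of the future rapid filter still meet. A dichotomy of this kind
also underlies the proof of Theorem~\ref{th:Miller}.

The forcing itself is not that of~\cite{CS}. It is a ccc algebra built
generically from countable approximations, a device used for example
in~\cite{GKSW}. Like the algebra of~\cite{KS}, it is a directed union
of countable regular subalgebras. The nested blocks of integers that
keep our ultrafilter far from being a Q-point resemble those
of~\cite{La}.

Finally, since our model has P-points, it does not settle whether
P-points and Q-points can be absent together.

\section{Preliminaries}

For unexplained notions see~\cite{BJ} and~\cite{Ku}. Stronger
conditions are smaller, and we force with the nonzero elements of a
Boolean algebra. A subalgebra is {\em regular\/} if its maximal
antichains remain maximal in the whole algebra. Subsets of $\omega$ are
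treated as points of the compact space $2^\omega$.

Let $L$ be a countable set of ordinals, called {\em letters}. For a
word $\sigma\in L^m$ put $\Tup(\sigma)=[\omega]^{m+1}$. We identify
$\Tup(\emptyset)$ with $\omega$. If $c=\{c_0<\dots<c_m\}$ is in
$\Tup(\sigma)$, then the {\em label\/} of the pair $c_i<c_j$ is
$\max\{\sigma(k)\colon i\le k<j\}$. For nonempty $I\sq m+1$ let
$p_I(c)=\{c_i\colon i\in I\}$, and let $\sigma_I$ be the word formed by
the labels of the consecutive pairs of $p_I(c)$. Thus
$p_I\colon\Tup(\sigma)\to\Tup(\sigma_I)$.

All filters on $\Tup(\sigma)$ are proper and contain the {\em tails\/}
$\{c\colon\min c>n\}$. Downward directed families
$\G_\sigma\sq\mathcal P(\Tup(\sigma))$, $\sigma\in L^{<\omega}$, are
{\em coherent\/} if $p_I^{-1}[A]$ contains a member of $\G_\sigma$
whenever $A\in\G_{\sigma_I}$. A coherent family of ultrafilters is
called a {\em system\/} over $L$.

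We need the Ramsey theorem for finite convexly ordered ultrametric
spaces, due to L.~Nguyen Van Th\'e~\cite{NVT}. With labels read as
distances it says the following.
\begin{quote}
For all words $\rho,\theta$ over $L$ and $k<\omega$ there is a word
$\tau$ over $L$ such that, for every $k$-coloring of
$\{I\colon\tau_I=\rho\}$, there is $J$ with $\tau_J=\theta$ for which
$\{I\sq J\colon\tau_I=\rho\}$ is monochromatic.
\end{quote}

\begin{lemma}\label{lem:system}
Every coherent family $\la\F_\sigma\colon\sigma\in L^{<\omega}\ra$ of
filters extends to a system.
\end{lemma}

\begin{proof}
By compactness it is enough to find ultrafilters
$\U_\sigma\supseteq\F_\sigma$ satisfying finitely many requirements of
the form ``$p_I^{-1}[A]\in\U_\sigma$ iff $A\in\U_{\sigma_I}$.'' Let
$\Sigma$ be the set of words occurring in them, and let $\theta$ be a
word such that each member of $\Sigma$ is of the form $\theta_I$.
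Applying the Ramsey theorem $|\Sigma|$ times, choose $\tau$ which works
for $\theta$ and all $\rho\in\Sigma$ simultaneously, with enough colors
for the coloring below.

Take an ultrafilter $\U\supseteq\F_\tau$. Its image $p_I(\U)$ extends
$\F_{\tau_I}$. Color $I$ according to which of the finitely many sets
$A$ belong to $p_I(\U)$, and let $J$ be homogeneous with
$\tau_J=\theta$. For $\sigma\in\Sigma$ pick $I\sq J$ with
$\tau_I=\sigma$ and put $\U_\sigma=p_I(\U)$. Homogeneity gives the
requirements.
\end{proof}

For filters $\F$ on $\Tup(\rho)$ and $\F'$ on $\Tup(\tau)$ and a letter
$\zeta$, the filter $\F\otimes\F'$ on $\Tup(\rho\zeta\tau)$ consists of
the sets $W$ such that
\[
\bigl\{c\colon\{d\colon\max c<\min d\ \&\ c\cup d\in W\}\in\F'\bigr\}\in\F.
\]
This product is associative. It is also monotone, even when the larger
filters lie in a larger model. A family of filters {\em splits above
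$\alpha$\/} if $\F_{\rho\zeta\tau}=\F_\rho\otimes\F_\tau$ whenever
$\zeta>\alpha$. A coherent family of filters over $L\cap(\alpha+1)$ has
a unique extension to $L$ which splits above $\alpha$. This extension
is coherent, and it is a system if the original family was.

A {\em frame\/} consists of a countable closed set $S\sq\omega_2$ with
$0\in S$, a set $L\sq S$, and an increasing chain
$\la C_\alpha\colon\alpha\in S\ra$ of complete subalgebras of a
complete Boolean algebra $C=C_{\max S}$ which has a countable dense
subset. For any $\alpha<\omega_2$ we put
$C_\alpha=C_{\max(S\cap(\alpha+1))}$. We write $\pi_\alpha(b)$ for the
least element of $C_\alpha$ above $b$, and $V_\alpha=V[G_\alpha]$ for
the extension by $C_\alpha$.

A {\em guide\/} for a frame is a sequence of $C_\alpha$-names
$\U^\alpha$, $\alpha\in S$, for systems over $L$ such that it is forced
that
\[
\U^\alpha\text{ splits above }\alpha,\qquad\text{and}\qquad
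\U^\alpha_\sigma\sq\U^\beta_\sigma\ \text{ for }\alpha<\beta.
\]
We write $\U_\sigma$ for $\U^{\max S}_\sigma$, so that
$\U^\alpha_\sigma=\U_\sigma\cap V_\alpha$. For $b\in C$ and a name
$\dot W$ for a subset of $\Tup(\sigma)$ define in $V_\alpha$
\[
\Pos_\alpha(b,\dot W)=
\{c\colon\pi_\alpha(b\wedge\bv{c\in\dot W})\in G_\alpha\}.
\]
Since $b$ forces that this set contains $\dot W$, we have
\begin{equation}\label{eq:pos}
\text{if }\ \Vdash\dot W\in\U_\sigma,\ \text{ then }\
\pi_\alpha(b)\Vdash\Pos_\alpha(b,\dot W)\in\U^\alpha_\sigma.
\end{equation}
Guides will be built by induction, with the help of the next lemma.

\begin{lemma}\label{lem:step}
Let $0<\beta\in S$ and suppose that a guide has been defined for
$\alpha\in S\cap\beta$. In $V_\beta$ let $\G_\sigma$, for words over
$L\cap(\beta+1)$, be coherent families such that every member of
$\G_\sigma$ meets every member of $\U^\alpha_\sigma$ for all
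$\alpha\in S\cap\beta$. Then the guide can be continued by a
$\U^\beta$ with $\G_\sigma\sq\U^\beta_\sigma$.
\end{lemma}

\begin{proof}
The families $\G_\sigma\cup\bigcup_{\alpha<\beta}\U^\alpha_\sigma$
generate a coherent family of filters. Extend it to a system over
$L\cap(\beta+1)$, and then to a system over $L$ which splits above
$\beta$. Each $\U^\alpha$ splits above $\beta$ too, so
$\U^\alpha_\sigma\sq\U^\beta_\sigma$ for all words $\sigma$.
\end{proof}

Our conditions are countable fragments of frames with guides. A
$B$-name for a subset of $\Tup(\sigma)$ is taken to be a subset of
$\Tup(\sigma)\times B$. An {\em approximation\/} is a quadruple
$a=\la S,L,B,\la\W_\sigma\colon\sigma\in L^{<\omega}\ra\ra$ with the
following three properties.
\begin{description}
\item[(A1)] $S$ and $L$ are as in a frame, and $B$ is a countable
Boolean algebra whose universe is a subset of $S\times\omega_1$. For
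each $\alpha<\omega_2$ the set
$B_\alpha=B\cap((\alpha+1)\times\omega_1)$ is a subalgebra, and every
$b\in B$ has a least upper bound $\pi_\alpha(b)$ in $B_\alpha$.
\item[(A2)] $\W_\sigma$ is a countable set of $B$-names for nonempty
subsets of $\Tup(\sigma)$. Let $\W^\alpha_\sigma$ be the set of
$B_\alpha$-names in $\W_\sigma$. For each $\alpha$ these sets contain
names for the tails and are closed, up to forced equality, under finite
intersections and preimages by the maps $p_I$.
\end{description}
By (A1) the completions of the $B_\alpha$ form a frame. By (A2) the
sets $\W^\alpha_\sigma$, for words over $L\cap(\alpha+1)$, generate in
$V_\alpha$ a coherent family of filters. Let $\F^\alpha$ be its
extension to $L$ which splits above $\alpha$.
\begin{description}
\item[(A3)] $\pi_\alpha(b)\Vdash\Pos_\alpha(b,\dot W)\in\F^\alpha_\sigma$
for all $\alpha<\omega_2$, nonzero $b\in B$, and $\dot W\in\W_\sigma$.
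\end{description}
Let $\poset$ be the set of all approximations. We put $a'\le a$ if
$S\sq S'$, $L\sq L'$, $B$ is a regular subalgebra of $B'$, each
$\pi'_\alpha$ extends $\pi_\alpha$, and $\W_\sigma\sq\W'_\sigma$ for
all $\sigma\in L^{<\omega}$. The two-element algebra, with $S=\{0\}$,
$L=\emptyset$ and the names for the tails, shows that
$\poset\ne\emptyset$. We say that a guide {\em contains\/} $a$ if every
name in $\W_\sigma$ is forced to belong to $\U_\sigma$.

\begin{lemma}\label{lem:guide}
The frame of every approximation $a$ has a guide containing $a$.
\end{lemma}

\begin{proof}
By induction on $\beta\in S$ we choose $\U^\beta$ with
$\F^\beta_\sigma\sq\U^\beta_\sigma$. It is enough to ensure this for
words over $L\cap(\beta+1)$. For $\beta=0$ use
Lemma~\ref{lem:system}. For $\beta>0$ use Lemma~\ref{lem:step} with
$\G_\sigma=\F^\beta_\sigma$. To check its hypothesis let
$\dot W\in\W^\beta_\sigma$, let $\dot A$ be a $B_\alpha$-name for a
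member of $\U^\alpha_\sigma$, where $\alpha<\beta$, and let $b\in B$ be
nonzero. By (A3) there are $c$ and a nonzero $d\le\pi_\alpha(b)$ in
$B_\alpha$ forcing $c\in\dot A\cap\Pos_\alpha(b,\dot W)$. Then
$d\wedge b\wedge\bv{c\in\dot W}$ is nonzero and forces
$c\in\dot A\cap\dot W$.
\end{proof}

A frame {\em extends\/} an approximation $a$ if its sets $S$ and $L$
contain those of $a$, the algebra of $a$ is a regular subalgebra of
$C$, and on this subalgebra each $\pi_\alpha$ agrees with the
corresponding map of $a$.

\begin{lemma}\label{lem:close}
Suppose that a frame extends approximations $a_1$ and $a_2$ (possibly
equal) and has a guide containing both. Fix countably many names, each
forced to belong to some $\U_\sigma$. Then there is $a\le a_1,a_2$,
with the same $S$ and $L$ as the frame, whose algebra is a dense
subalgebra of $C$ (up to renaming), and whose sets $\W_\sigma$ contain
names equivalent to the given ones.
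\end{lemma}

\begin{proof}
Take a countable dense subalgebra $B$ of $C$ which contains the
algebras of $a_1$ and $a_2$ and is closed under all $\pi_\alpha$. Then
$B\cap C_\alpha$ is dense in $C_\alpha$. Rename each new $b\in B$ as a
pair $\la\alpha,\nu\ra$, where $\alpha$ is least with $b\in C_\alpha$.
The old elements already have this form. So (A1) holds.

Start with the given names, the names from $a_1$ and $a_2$, and the
names for the tails. We close this collection in $\omega$ steps, adding
only names forced to be in the guide. Closing under intersections and
preimages gives (A2).

For (A3) it is enough to consider $\alpha\in S$. Given $b$ and
$\dot W\in\W_\sigma$, write $\sigma=\sigma_1\zeta_1\cdots\sigma_m$,
where the $\zeta_i$ are the letters above $\alpha$. By (\ref{eq:pos}),
$\pi_\alpha(b)$ forces that $\Pos_\alpha(b,\dot W)$ belongs to
$\U^\alpha_{\sigma_1}\otimes\dots\otimes\U^\alpha_{\sigma_m}$. For all
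$j\le m$ and $c^1,\dots,c^{j-1}$ consider the set of those $c^j$ for
which the section of $\Pos_\alpha(b,\dot W)$ at $c^1,\dots,c^j$ belongs
to the product of the remaining factors. (For $j=m$ this is the section
at $c^1,\dots,c^{m-1}$ itself.) Add to $\W_{\sigma_j}$ a
$B_\alpha$-name which denotes this set if it is in
$\U^\alpha_{\sigma_j}$, and denotes $\Tup(\sigma_j)$ otherwise. These
countably many names witness the required instance of (A3).
\end{proof}

\section{Proof of the theorem}

Let $V$ satisfy CH and let $K\sq\poset$ be generic over $V$. Write
$B^a$ for the algebra of $a$, and similarly for its other components.
Put $\B=\bigcup_{a\in K}B^a$. Each $B^a$ with $a\in K$ is a regular
subalgebra of $\B$. Our model is $V[K][G]$, where $G\sq\B$ is generic
over $V[K]$.

\begin{lemma}\label{lem:names}
$\poset$ is $\sigma$-closed, and in $V[K]$ every maximal antichain of
$\B$ is contained in some $B^a$ with $a\in K$. In particular $\B$ is
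ccc, and every $\B$-name for a real is equivalent to a $B^a$-name for
some $a\in K$.
\end{lemma}

\begin{proof}
Given a decreasing sequence $\la a_n\colon n<\omega\ra$, take the
unions of all components and replace $S$ by its closure. Each $B^{a_n}$
is regular in the union, and the maps $\pi_\alpha$ cohere. So (A1) and
(A2) hold. Every instance of (A3) involves objects from a single $a_n$.
It remains true, since the set $\Pos_\alpha(b,\dot W)$ is unchanged and
the filter $\F^\alpha_\sigma$ only grows.

Now let $a_0$ force that $\dot{\mathcal A}$ is a maximal antichain of
$\B$. By bookkeeping choose a decreasing sequence such that for every
nonzero $b\in\bigcup_nB^{a_n}$ some $a_n$ forces a specific element of
$B^{a_n}$ compatible with $b$ into $\dot{\mathcal A}$. If $a$ is the
lower bound described above, these elements form a maximal antichain of
$B^a$. By regularity $a$ forces that it is maximal in $\B$, and so
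equal to $\dot{\mathcal A}$.
\end{proof}

We will use two propositions. The first adds a new letter on top. For
an interval partition $\Pi$ let $D(\Pi)$ be the set of pairs contained
in a single interval of $\Pi$.

\begin{proposition}\label{prop1}
Let $a\in\poset$, let $\dot f$ be a $B^a$-name for an increasing
element of $\omega^\omega$, and let $\max S^a<\xi<\omega_2$. Then there
are $a'\le a$ with $\xi=\max S^{a'}\in L^{a'}$ and $B^{a'}$-names
$\dot Y$ and $\dot\Pi$ such that
\begin{itemize}
\item $\dot Y\in\W^{a'}_\emptyset$ is forced to be almost contained in
every member of $\W^a_\emptyset$ and to have an enumeration dominating
$\dot f$;
\item $\dot\Pi$ is a name for an interval partition, and
$\W^{a'}_{\la\xi\ra}$ contains a name for $D(\dot\Pi)$.
\end{itemize}
\end{proposition}

\begin{proof}
Take a guide containing $a$, and extend its systems to the letter $\xi$
by splitting. Work in the extension by $B^a$, and let
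$\{W_n\colon n<\omega\}$ list the interpretations of the names in
$\W^a_\emptyset$. Let $R$ consist of the pairs $\la y,s\ra$ of finite
subsets of $\omega$ such that the $i$-th element of $y$ is at least
$f(i)$. A stronger pair end-extends both $y$ and $s$, and its new
elements of $y$ lie in $\bigcap_{n\le|y|}W_n$. The union $Y$ of the
first coordinates of a generic filter is as required. The union of the
second coordinates gives the left endpoints of a partition $\Pi$.

Let $C_\xi$ be the completion of $B^a*\dot R$. It has a countable dense
subset. Let $\G_\sigma$ have as its only member the set of all $c\sq Y$
in $\Tup(\sigma)$ which lie in one interval of $\Pi$. These families
are coherent. Given $\la y,s\ra$ and a member $A$ of the old
$\U_\sigma$, coherence gives $c\in A$ with $c\sq\bigcap_{n\le|y|}W_n$
and $\min c>\max(y\cup s\cup\{f(|y|+|c|)\})$. Then
$\la y\cup c,s\cup\{\max c+1\}\ra$ forces that $c$ is in the member of
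$\G_\sigma$. So Lemma~\ref{lem:step} continues the guide to $\xi$, and
Lemma~\ref{lem:close} gives $a'$.
\end{proof}

A {\em marked approximation\/} is a tuple
$\la a,\delta,\xi,\dot\Pi,\dot X\ra$, where
\begin{itemize}
\item $\delta<\xi$ are consecutive elements of $S^a$, and $\xi\in L^a$;
\item $\dot\Pi$ is a $B^a_\xi$-name for an interval partition, and
$\W^a_{\la\xi\ra}$ contains a name for $D(\dot\Pi)$;
\item $\dot X$ is a $B^a$-name for a set which is $1$-thin for
$\dot\Pi$.
\end{itemize}
Marked approximations $\la a,\delta,\xi,\dot\Pi,\dot X\ra$ and
$\la a',\delta,\xi',\dot\Pi',\dot X'\ra$ are {\em twins\/} if
$\max S^a<\xi'$ and they are isomorphic over $\delta$. The latter means
that there are an order isomorphism $S^a\to S^{a'}$ and a Boolean
isomorphism $B^a\to B^{a'}$ which are the identity on
$S^a\cap(\delta+1)$ and on $B^a_\delta$, and which carry the algebras
$B^a_\alpha$ and all the remaining components of the first tuple onto
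those of the second.

\begin{proposition}\label{prop2}
Twins have a common extension in $\poset$ whose algebra forces that
$\dot X\cap\dot X'$ is finite.
\end{proposition}

We defer the proof of Proposition~\ref{prop2} to the next section, and
first derive the theorem.

To prove ($\star$) let $\mathcal R$ be the filter generated in
$V[K][G]$ by the interpretations of the names in
$\bigcup_{a\in K}\W^a_\emptyset$. By (A2) it is proper and contains the
cofinite sets. Let $\dot Z$ be a $B^a$-name for a subset of $\omega$.
Choose a guide containing $a$, and a name for whichever of $\dot Z$ and
its complement belongs to $\U_\emptyset$. By Lemma~\ref{lem:close} some
extension of $a$ has this name in $\W_\emptyset$. So, by density and
Lemma~\ref{lem:names}, $\mathcal R$ is an ultrafilter. Since $\B$ is
ccc and $\poset$ is $\sigma$-closed, any countably many of its
generators have names in a single $\W^a_\emptyset$ with $a\in K$. Thus
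Proposition~\ref{prop1} and density show that $\mathcal R$ is a rapid
P-point.

To prove ($\star\star$) assume that $a_0\in\poset$, $b\in B^{a_0}$, and
$\la a_0,b\ra$ forces that $\dot U$ is a Q-point. Work in $V$. For each
$\xi>\max S^{a_0}$ of cofinality $\omega_1$ extend $a_0$ as in
Proposition~\ref{prop1}, obtaining $\dot\Pi_\xi$. By
Lemma~\ref{lem:names} there are a further extension $a_\xi$ and a
$B^{a_\xi}$-name $\dot X_\xi$ for a set which is $1$-thin for
$\dot\Pi_\xi$, such that
\[
\la a_\xi,b\ra\Vdash\dot X_\xi\in\dot U.
\]
As $S^{a_\xi}$ is countable and closed,
$\delta_\xi=\max(S^{a_\xi}\cap\xi)$ exists, and
$\la a_\xi,\delta_\xi,\xi,\dot\Pi_\xi,\dot X_\xi\ra$ is a marked
approximation. By Fodor's lemma $\delta_\xi$ has a constant value
$\delta$ on a stationary set. By CH there are only $\omega_1$
isomorphism types over $\delta$. So two of these marked approximations,
say those with indices $\xi<\xi'$, are twins. If $a$ is the extension
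given by Proposition~\ref{prop2}, then $\la a,b\ra$ forces that the
finite set $\dot X_\xi\cap\dot X_{\xi'}$ belongs to $\dot U$. This is a
contradiction.

Finally, $\omega_1$ is preserved by Lemma~\ref{lem:names}. In $V$ there
are only $\omega_2$ pairs consisting of an approximation and a
countable name over its algebra. So $\cont\le|\omega_2^V|$ in
$V[K][G]$. But CH fails there, by ($\star\star$). Hence $\omega_2^V$ is
preserved and $\cont=\omega_2$.

Theorem~\ref{th:main} is now reduced to Proposition~\ref{prop2}.\qed

\section{Proof of Proposition~\ref{prop2}: the amalgam}

In this section we define the amalgamated forcing and prove the
proposition from one technical lemma, which is left for the last
section.

Fix twins as in the proposition. We write $S,L,B$ for the components of
$a$ and $S',L',B'$ for those of $a'$, and put $\gamma=\max S$. Thus
\[
\delta<\xi\le\gamma<\xi'\qquad\text{and}\qquad B\cap B'=B_\delta.
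\]
Choose a guide $\U$ containing $a$, and let $\U'$ be its image under
the isomorphism. Let $N$ be a countable elementary submodel of a large
$H(\chi)$ containing all these objects.

Until further notice we work in $V_\delta=V[G_\delta]$, where
$G_\delta\sq B_\delta$ is generic. Put $M=N[G_\delta]$. Let $\A$,
$\A'$, and $\A'_\alpha$ be the completions of $B/G_\delta$,
$B'/G_\delta$, and $B'_\alpha/G_\delta$. We keep the symbol
$\pi_\alpha$ for the projection of $\A'$ onto $\A'_\alpha$. The systems
$\U^\delta$ and $\U'^\delta$ belong to $V_\delta$, and they agree on
words with letters at most $\delta$.

A {\em thin name\/} is an $\A'$-name which, for some fixed $r<\omega$,
is forced to be $r$-thin for $\dot\Pi'$. For an element $b$ of $\A$ or
$\A'$ and a name $\dot T$ over the same algebra let
\[
K(b,\dot T)=\{t\sq\omega\colon
b\wedge\bv{\dot T\cap m=t\cap m}\ne0\text{ for all }m<\omega\}.
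\]

\begin{lemma}\label{lem:bounded}
Let $b'\in\A'$ be nonzero, let $\sigma$ be a word over
$L'\cap(\xi'+1)$, and let $\dot W$ be a name for a member of
$\U'_\sigma$. Let $\dot T_c$, $c\in\Tup(\sigma)$, be names for $r$-thin
sets, with $r$ fixed. Then there is $k<\omega$ such that, for
$\U'^\delta_\sigma$-almost all $c$, the set
$K(b'\wedge\bv{c\in\dot W},\dot T_c)$ has a member of size at most $k$.

In particular $K(b',\dot T)$ has a finite member for every thin name
$\dot T$. By symmetry so does $K(b,\dot X)$ for every nonzero $b\in\A$.
\end{lemma}

\begin{proof}
Consider tuples $\{p\}\cup c\cup\{p'\}$ for the word $\xi'\sigma\xi'$.
The pair $p<p'$ has label $\xi'$. So, by coherence, it is forced that
$c\in\dot W$ and $\{p,p'\}\in D(\dot\Pi')$ for
$\U'_{\xi'\sigma\xi'}$-almost all of them. Apply (\ref{eq:pos}) at
$\delta$, and recall that $\U'^\delta$ splits at $\xi'$. We get a
number $p$ such that for $\U'^\delta_\sigma$-almost all $c$ there are
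infinitely many $p'$ with
\[
b'\wedge\bv{c\in\dot W}\wedge\bv{\{p,p'\}\in D(\dot\Pi')}\ne0.
\]
Some extension of this element decides $\dot T_c\cap p'$, and the value
has at most $p+r$ elements. Any cluster point of these values, as
$p'\to\infty$, is as required with $k=p+r$.
\end{proof}

For $\alpha\in S'$ with $\alpha\ge\xi'$ let $\Q_\alpha$ be the set of
all $q=\la b,b',n,\dot T\ra\in M$ such that
\begin{itemize}
\item $b\in\A$ and $b'\in\A'_\alpha$ are nonzero, $n<\omega$, and
$\dot T$ is a thin $\A'_\alpha$-name;
\item $K(b,\dot X)$ has a member contained in $n$.
\end{itemize}
We put $\la b_1,b_1',n_1,\dot T_1\ra\le\la b,b',n,\dot T\ra$ if
$b_1\le b$, $b_1'\le b'$, $n_1\ge n$,
$b_1'\Vdash\dot T\sq\dot T_1$, and
\[
\text{for each }k\in[n,n_1)\text{ either }\ b_1\Vdash k\notin\dot X\
\text{ or }\ b_1'\Vdash k\notin\dot T.
\]
This relation is transitive. The condition $q$ promises that
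$X\cap T\sq n$. The second requirement on $q$ says that $X$ can still
be kept empty for as long as we wish.

Fix $q=\la b,b',n,\dot T\ra\in\Q_\alpha$. We note four facts, in which
the elements and names put into conditions are taken from $M$.

\medskip\noindent{\bf (Q1)} {\em The element $b'$ can be replaced by
any smaller nonzero element of $\A'_\alpha$, and $\dot T$ by any larger
thin $\A'_\alpha$-name. Also, for each $n_1\ge n$ there is an extension
$\la b_1,b',n_1,\dot T\ra$ in which $b_1$ decides $\dot X\cap n_1$ and
forces $\dot X\cap[n,n_1)=\emptyset$.}

The first part is clear. For the second take $s\sq n$ in
$K(b,\dot X)$ and put $b_1=b\wedge\bv{\dot X\cap n_1=s}$.

\medskip\noindent{\bf (Q2)} {\em If $t\in K(b',\dot T)$ is finite and a
nonzero $b_1\le b$ forces $t\cap\dot X\sq n$, then $q$ has an extension
with first coordinate $b_1$.}

By Lemma~\ref{lem:bounded} there is a finite $s\in K(b_1,\dot X)$. Take
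$n_1\ge n$ with $s\cup t\sq n_1$. Then
$\la b_1,b'\wedge\bv{\dot T\cap n_1=t},n_1,\dot T\ra$ works.

\medskip
By Lemma~\ref{lem:bounded} a finite $t\in K(b',\dot T)$ exists, and by
(Q1) some nonzero $b_1\le b$ forces $t\cap\dot X\sq n$. Then (Q2)
applies to every nonzero element of $M$ below $b_1$. Hence the first
coordinates of a generic $H\sq\Q_\alpha$ generate a generic
$G\sq\A$. By (Q1) the second coordinates generate a generic
$G'_\alpha\sq\A'_\alpha$, and every thin set in $M[G'_\alpha]$ has
finite intersection with $X$, provided the promises are kept. The next
fact shows that they are.

\medskip\noindent{\bf (Q3)} {\em $q\in H$ if and only if $b\in G$,
$b'\in G'_\alpha$, and $X\cap T\sq n$.}

If $q\in H$, then by (Q1) $H$ contains extensions of $q$ with
arbitrarily large third coordinate. So $X\cap T\sq n$. Conversely,
assume the three statements. By (Q1) and genericity, $H$ contains some
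$\la b_1,b_1',n_1,\dot T_1\ra$ with $b_1\le b$, $b_1'\le b'$,
$n_1\ge n$, and $\dot T_1\supseteq\dot T$, in which $b_1$ decides
$\dot X\cap n_1$ and $b_1'$ decides $\dot T\cap n_1$. This condition
extends $q$.

\medskip
For the last fact let $\xi'\le\alpha\le\beta$ be in $S'$ and let
$q=\la b,b',n,\dot T\ra\in\Q_\beta$. In $V_\delta[G'_\alpha]$ put
\[
K_\alpha(b',\dot T)=\{t\sq\omega\colon
\pi_\alpha(b'\wedge\bv{\dot T\cap m=t\cap m})\in G'_\alpha
\text{ for all }m<\omega\}.
\]
This set is closed, and it is nonempty if $\pi_\alpha(b')\in G'_\alpha$.
If $\dot T$ is forced to be $r$-thin, then all its members are
$r$-thin, because $\Pi'\in V_\delta[G'_\alpha]$.

\medskip\noindent{\bf (Q4)} {\em Let $\dot t\in M$ be a thin
$\A'_\alpha$-name which $\pi_\alpha(b')$ forces into
$K_\alpha(b',\dot T)$, and put
$q^-=\la b,\pi_\alpha(b'),n,\dot t\ra$. Then every extension of $q^-$
in $\Q_\alpha$ is compatible with $q$. Moreover $\Q_\alpha$ is a
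complete suborder of $\Q_\beta$.}

Let $\la b_1,b_1',n_1,\dot T_1\ra\le q^-$ be in $\Q_\alpha$. The element
\[
b_2'=b_1'\wedge b'\wedge\bv{\dot T\cap n_1=\dot t\cap n_1}
\]
is nonzero, and $\la b_1,b_2',n_1,\dot T\cup\dot T_1\ra$ is a common
extension. Next, if $\dot T_0$ is an $\A'_\alpha$-name and
$b'\Vdash\dot T_0\sq\dot T$, then
$\pi_\alpha(b')\Vdash\dot T_0\sq\dot t$. It follows that $q^-$ extends
every member of $\Q_\alpha$ which $q$ extends. So conditions
incompatible in $\Q_\alpha$ are incompatible in $\Q_\beta$, and (Q4) is
proved.

\medskip
Return for a moment to $V$. Define a frame on $S\cup S'$, with letters
$L\cup L'$, as follows. For $\alpha\in S$ let $C_\alpha$ be the
completion of $B_\alpha$. For $\alpha\in S'\setminus S$ let it be the
completion of $B_\delta*\dot\Q_\alpha$. As $\Q_\alpha\sq N[G_\delta]$,
these algebras have countable dense subsets.

By Lemma~\ref{lem:bounded}, any nonzero $b\in\A\cap M$ and
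$b'\in\A'\cap M$ occur together in a condition
$\la b,b',n,\emptyset\ra$. So $B$ and $B'$ are regularly embedded in
$C$, and the projection of $b'\in B'$ to $C_\gamma$ is its projection
to $B_\delta$. In particular the two images meet only in $B_\delta$.
For $\alpha\ge\xi'$, a condition of $\Q_\alpha$ whose second coordinate
is below $\pi_\alpha(b')$ has an extension whose second coordinate is
below $b'$. So the projection of $b'$ to $C_\alpha$ is
$\pi_\alpha(b')$. Thus our frame extends both $a$ and $a'$. It also
forces that $\dot X\cap\dot X'$ is finite. By Lemma~\ref{lem:close} it
only remains to find a guide $\Z$ for this frame which contains $a$ and
$a'$.

For $\alpha\in S$ let $\Z^\alpha$ be the extension of $\U^\alpha$ to
$L\cup L'$ which splits above $\alpha$. For a word $\sigma$ over
$L\cup L'$ let $\sigma^*$ be the word over $L'$ obtained by replacing
each letter from $(\delta,\gamma]$ by $\xi'$. This substitution is
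nondecreasing on letters, so $(\sigma_I)^*=(\sigma^*)_I$. Note also
that
\begin{equation}\label{eq:root}
\Z^\delta_\sigma=\U'^\delta_{\sigma^*}.
\end{equation}

Now let $\beta\in S'\setminus S$ and work in the extension of
$V_\delta$ by $\Q_\beta$. A {\em thin function\/} is a function $F$ on
$\Tup(\sigma)$ whose values are all $r$-thin for $\Pi'$, for a single
$r$. For a thin function $F\in M[G'_\beta]$ let $F_\infty$ be its limit
along $\U'^\beta_{\sigma^*}$. This is again an $r$-thin set in
$M[G'_\beta]$. Put
\[
\Av(F)=\{c\in\Tup(\sigma)\colon F(c)\cap X\sq F_\infty\},
\]
and let $\G^\beta_\sigma$ be the family of all sets $W\cap\Av(F)$,
where $W,F\in M[G'_\beta]$, $W\in\U'^\beta_{\sigma^*}$, and $F$ is a
thin function.

These families are directed. Indeed, given $F^1$ and $F^2$, put
$F(c)=F^1(c)\cup F^2(c)$ and take $m$ with $F_\infty\cap X\sq m$. The
set $W$ of all $c$ such that $F^i(c)\cap m=F^i_\infty\cap m$ for
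$i=1,2$ belongs to $\U'^\beta_{\sigma^*}\cap M[G'_\beta]$, and
$W\cap\Av(F)\sq\Av(F^1)\cap\Av(F^2)$. They are also coherent, since
$F\circ p_I$ has the same limit as $F$.

We will choose $\Z^\beta$ by induction so that
\begin{equation}\label{eq:ind}
\G^\beta_\sigma\sq\Z^\beta_\sigma\quad\text{for all words $\sigma$ with
letters at most $\beta$.}
\end{equation}

\begin{lemma}\label{lem:meet}
Let $\beta\in S'\setminus S$. Suppose that $\Z^\alpha$ has been defined
for all $\alpha<\beta$ in $S\cup S'$, and that (\ref{eq:ind}) holds at
those $\alpha$ which are at least $\xi'$. If $\sigma$ has letters at
most $\beta$ and $\alpha<\beta$, then every member of
$\G^\beta_\sigma$ meets every member of $\Z^\alpha_\sigma$.
\end{lemma}

Granted this, Lemma~\ref{lem:step} carries out the induction. The
resulting guide contains $a$, because it continues $\U$. It contains
$a'$ by (\ref{eq:ind}) at $\max S'$, because $\sigma^*=\sigma$ for
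words over $L'$ and the names of $a'$ belong to $N$.
Proposition~\ref{prop2} follows.\qed

\section{Proof of Lemma~\ref{lem:meet}}

We continue to work over $V_\delta$. The first lemma is our version of
the trimming procedure of~\cite{CS}, and it is the place where the
letter $\xi$ is used to separate thin sets from the rapid filter.

\begin{lemma}\label{lem:avoid}
Let $\sigma$ be a word over $L\cup L'$, let $k<\omega$, and let
$E\colon\Tup(\sigma)\to[\omega]^{\le k}$ belong to $V_\delta$. Let
$E_\infty$ be the limit of $E$ along $\Z^\delta_\sigma$. Then in the
extension by $\A$
\[
\{c\colon E(c)\cap X\sq E_\infty\}\in\Z^\gamma_\sigma.
\]
\end{lemma}

\begin{proof}
First observe that
\begin{equation}\label{eq:gap}
[p,p']\cap X=\emptyset\quad\text{for
$\Z^\gamma_{\la\xi\ra}$-almost all pairs $p<p'$.}
\end{equation}
Otherwise, by coherence, there would be $p_0<p_1<p_2<p_3$, forming a
tuple for the word $\xi\xi\xi$, such that $X$ meets both $[p_0,p_1]$
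and $[p_2,p_3]$, while $\{p_0,p_3\}\in D(\Pi)$. But $X$ is $1$-thin.

Write $\sigma=\sigma_1\zeta_1\cdots\sigma_m$, where the $\zeta_i$ are
the letters above $\delta$. Accordingly write
$c=c^1\cup\dots\cup c^m$. Put $E_m=E$, and by downward induction let
$E_{j-1}(c^1,\dots,c^{j-1})$ be the limit of $E_j(c^1,\dots,c^j)$ as
$c^j$ runs along $\Z^\delta_{\sigma_j}$. All these sets have at most
$k$ elements, and $E_0=E_\infty$. Since
\[
E(c)\sq E_\infty\cup\bigcup_{1\le j\le m}(E_j\setminus E_{j-1}),
\]
it is enough to show, for each $j$, that $E_j\setminus E_{j-1}$ misses
$X$ for $\Z^\gamma_\sigma$-almost all $c$.

Consider the word
\[
\tau=\sigma_1\zeta_1\cdots\sigma_{j-1}\zeta_{j-1}\,\xi\,\sigma_j\,\xi,
\]
which is $\xi\sigma_1\xi$ if $j=1$. Its tuples have the form
$c^1\cup\dots\cup c^{j-1}\cup\{p\}\cup c^j\cup\{p'\}$. Given
$c^1,\dots,c^{j-1}$ and $p$, the sets $E_j$ and $E_{j-1}$ agree on
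$[0,p]$ for almost all $c^j$. Given also $c^j$, almost all $p'$ lie
above $E_j$. As $\Z^\delta$ splits above $\delta$, we get
$E_j\setminus E_{j-1}\sq[p,p']$ on a set in
$\Z^\delta_\tau\sq\Z^\gamma_\tau$. The pair $p<p'$ has label $\xi$. So,
by (\ref{eq:gap}), $E_j\setminus E_{j-1}$ misses $X$ on a set in
$\Z^\gamma_\tau$.

Finally, $\xi$ is the least letter above $\delta$. Therefore deleting
$p$ and $p'$ turns $\tau$ into $\sigma_1\zeta_1\cdots\sigma_j$.
Deleting $c^{j+1},\dots,c^m$ turns $\sigma$ into the same word. Our
statement depends only on $c^1,\dots,c^j$, so coherence transfers it
from $\tau$ to $\sigma$.
\end{proof}

Above $\xi'$ the same role is played by the inductive hypothesis.

\begin{lemma}\label{lem:tensor}
If $\alpha\in S'\setminus S$ and (\ref{eq:ind}) holds at $\alpha$, then
$\G^\alpha_\sigma\sq\Z^\alpha_\sigma$ for every word $\sigma$ over
$L\cup L'$.
\end{lemma}

\begin{proof}
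We use induction on the number of letters above $\alpha$. Let
$\sigma=\rho\zeta\tau$ with $\zeta>\alpha$. Then
$\Z^\alpha_\sigma=\Z^\alpha_\rho\otimes\Z^\alpha_\tau$ and
$\U'^\alpha_{\sigma^*}=\U'^\alpha_{\rho^*}\otimes\U'^\alpha_{\tau^*}$.
If $W\in\U'^\alpha_{\sigma^*}\cap M[G'_\alpha]$, then its sections, and
the set of $c$ whose sections are large, lie in $M[G'_\alpha]$. So
$W\in\Z^\alpha_\sigma$.

For a thin function $F\in M[G'_\alpha]$ let $F'(c)$ be the limit of
$F(c\cup d)$ as $d$ runs along $\U'^\alpha_{\tau^*}$. Then $F'$ is a
thin function in $M[G'_\alpha]$, with limit $F_\infty$. By the
inductive assumption $F'(c)\cap X\sq F_\infty$ for
$\Z^\alpha_\rho$-almost all $c$. Also, for each $c$ we have
$F(c\cup d)\cap X\sq F'(c)$ for $\Z^\alpha_\tau$-almost all $d$. Hence
$\Av(F)\in\Z^\alpha_\sigma$.
\end{proof}

\medskip\noindent{\bf Proof of Lemma~\ref{lem:meet}.} The ultrafilters
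$\Z^\alpha_\sigma$ increase with $\alpha$. So we may assume that either
$\alpha=\gamma$ and $\beta=\xi'$, or $\xi'\le\alpha<\beta$.

Fix $q=\la b,b',n,\dot T\ra\in\Q_\beta$ and a name $\dot A$ for a
member of $\Z^\alpha_\sigma$. It is an $\A$-name in the first case and
a $\Q_\alpha$-name in the second. Fix also $\A'_\beta$-names
$\dot W,\dot F\in M$ for a member of $\U'^\beta_{\sigma^*}$ and for a
function with $r$-thin values. We have to find an extension of $q$
forcing that $\dot A$ meets $\dot W\cap\Av(\dot F)$. Shrinking
$\dot W$, we may assume it is forced that
$\dot F(c)\cap n=\dot F_\infty\cap n$ for all $c\in\dot W$. For
$c\in\Tup(\sigma)$ put
\[
b'_c=b'\wedge\bv{c\in\dot W},\qquad
\dot T_c=\dot T\cup\dot F(c),\qquad
q_c=\la b,b'_c,n,\dot T_c\ra.
\]
The names $\dot T_c$ are thin, with a bound independent of $c$. If
$b'_c\ne0$, then $q_c\le q$, and $q_c$ forces that $c\in\dot W$ and
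$\dot F(c)\cap\dot X\sq\dot F(c)\cap n\sq\dot F_\infty$. So it suffices
to find $c$ such that $b'_c\neq0$ and some extension of $q_c$ forces
$c\in\dot A$.

\smallskip
{\em Case 1: $\alpha=\gamma$ and $\beta=\xi'$.} The word $\sigma^*$ has
letters at most $\xi'$. By Lemma~\ref{lem:bounded} and (\ref{eq:root})
there are, in $V_\delta$, a number $k$, a set $P\in\Z^\delta_\sigma$,
and a function $E\colon\Tup(\sigma)\to[\omega]^{\le k}$ such that
\[
E(c)\in K(b'_c,\dot T_c)\quad\text{for all }c\in P.
\]
Its limit $E_\infty$ along $\Z^\delta_\sigma$ is finite. So by (Q1)
some nonzero $b_1\le b$ forces $E_\infty\cap\dot X\sq n$. By
Lemma~\ref{lem:avoid} there are $c\in P$ and a nonzero $b_2\le b_1$ in
$M$ such that $b_2$ forces
\[
c\in\dot A\qquad\text{and}\qquad
E(c)\cap\dot X\sq E_\infty\cap\dot X\sq n.
\]
By (Q2) the condition $q_c$ has an extension with first coordinate
$b_2$. It forces $c\in\dot A$.

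\smallskip
{\em Case 2: $\xi'\le\alpha<\beta$.} In $V_\delta[G'_\alpha]$ let
$P=\{c\colon\pi_\alpha(b'_c)\in G'_\alpha\}$. For $c\in P$ let $E(c)$
be the lexicographically least member of $K_\alpha(b'_c,\dot T_c)$, and
for other $c$ put $E(c)=\emptyset$. Then $E$ is a thin function, and
$P,E\in M[G'_\alpha]$. Let $E_\infty$ be the limit of $E$ along
$\U'^\alpha_{\sigma^*}$, and fix names in $M$ for all these objects.
Consider the condition
\[
q_0=\la b,\pi_\alpha(b'),n,\dot E_\infty\ra\in\Q_\alpha.
\]
By (Q3) it forces $\dot E_\infty\cap\dot X\sq n$. By (\ref{eq:pos}) it
forces $\dot P\in\U'^\alpha_{\sigma^*}$. So, by
Lemma~\ref{lem:tensor}, it forces that
$\dot A\cap\dot P\cap\Av(\dot E)$ belongs to $\Z^\alpha_\sigma$. Take
$c$ and $q_1\le q_0$ in $\Q_\alpha$ forcing that $c$ is in this set.
Then $b'_c\ne0$, and $q_1$ forces that
\[
b\in G,\qquad\pi_\alpha(b'_c)\in G'_\alpha,\qquad
\dot E(c)\cap\dot X\sq n.
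\]
By (Q3), $q_1$ is compatible in $\Q_\alpha$ with
$q_c^-=\la b,\pi_\alpha(b'_c),n,\dot E(c)\ra$. Since
$\pi_\alpha(b'_c)$ forces $\dot E(c)\in K_\alpha(b'_c,\dot T_c)$, it
follows from (Q4) that $q_1$ is compatible with $q_c$. A common
extension forces $c\in\dot A$.

This completes the proof of Lemma~\ref{lem:meet}, and with it the proof
of Theorem~\ref{th:main}.\qed

\end{document}
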